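\documentclass[aps,pra,onecolumn,nofootinbib]{revtex4-2}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\renewcommand{\theequation}{\arabic{section}.\arabic{equation}}
\newcommand{\step}[1]{\medskip\noindent\textbf{#1}\ }
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\artanh}{artanh}

\begin{document}

\title{Exact minimal spectral gaps of density matrices mixed from non-orthogonal real states}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A density operator $\rho=\sum_i p_i|v_i\rangle\langle v_i|$ determines a unique orthogonal ensemble only if its nonzero eigenvalues $\lambda_1\ge\lambda_2\ge\cdots$ are distinct. Sheldon showed that this holds for all weights when two non-orthogonal states are mixed. We solve the problem for any finite family of states with real overlaps, linearly independent or not, and for each gap separately. Form the Slater determinants of $k$ of the states, and join two of them when they differ in one state. Then $\lambda_k>\lambda_{k+1}$ for all positive weights if and only if the family has no orthogonal splitting and no cycle in this graph has a negative product of overlaps. When there is no such cycle, the infimum of $(\lambda_k-\lambda_{k+1})/(\lambda_k+\lambda_{k+1})$ over the weights is exactly the smallest absolute overlap along an edge. The same number gives the best Lipschitz constant of the spectral projector as a function of the weights.
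\end{abstract}

\maketitle

\section{Introduction :}

This paper asks when a density matrix built from given pure states singles out one orthogonal ensemble, whatever the weights, and by what margin it does so.

The question comes from the debate on Schr\"odinger's cat. Penrose's objection to decoherence \cite{HP} uses a density matrix with two equal eigenvalues, which can be diagonalized in many ways. Albrecht \cite{Albrecht} observed that nearly equal eigenvalues are already troublesome, because they make the eigenvectors unstable.

Sheldon \cite{Sheldon} showed that two non-orthogonal states never produce Penrose's situation. With overlap $c>0$ and weights $p_1+p_2=1$, the eigenvalues are not the weights, and they differ from each other by
\begin{equation}
\lambda_1-\lambda_2=\sqrt{(p_1-p_2)^2+4p_1p_2c^2}\ \ge\ c .
\label{two}
\end{equation}

That the spectrum differs from the list of weights extends at once to many states, since any nonzero overlap gives ${\rm tr}\,\rho^2>\sum p_i^2$. The absence of degeneracy does not extend. Three coplanar vectors at $120^\circ$ are pairwise non-orthogonal, yet their equal mixture is degenerate.

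Which families, then, behave as two states do? The ensemble theorems of Hughston, Jozsa and Wootters \cite{HJW} and of Nielsen \cite{Nielsen} fix $\rho$ and let the states vary. Here the states are fixed, so the problem concerns the diagonal scalings of one Gram matrix $G$. The closest earlier work is therefore in matrix theory.

The two ends of the spectrum are understood for real $G$. The Perron--Frobenius theorem gives a sign condition that keeps the largest eigenvalue simple, and for invertible $G$ it applies to the smallest through $G^{-1}$. The converses go back to Reiers{\o}l and Shapiro; see \cite{Ning}. Hopf's inequality \cite{Hopf} gives the sharp size of these end gaps.

For the interior gaps, the general results known to us are sufficient conditions. Gantmacher and Krein \cite{GK} apply Perron's theorem to the matrix of all $k\times k$ minors of $G$, assumed positive. Kushel \cite{Kushel1} allows that matrix to be positive after a change of signs. Kotelyanskii \cite{Kot,Kushel2} proves simplicity of the spectrum when the principal and almost principal minors of every order are positive. When all $k\times k$ minors are positive, Hopf's inequality also gives a lower bound on the $k$th gap, but that bound can be far from the truth.

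We give a necessary and sufficient condition for each gap to stay open (Theorem 1) and the exact infimum of its relative size (Theorem 2). Both use only the principal and almost principal minors of the single order $k$. No positivity, genericity or linear independence is assumed. For two states they reduce to (\ref{two}). One example below has a gap $c$ where Hopf's inequality gives about $c^{k^2}$. Another has an open gap to which none of the above criteria applies.

We call states \emph{real} if their phases can be chosen to make all overlaps real. Any two states are real in this sense, and so is any family of real wave functions. The exact formula fails for general complex states. For those we obtain only an estimate.

\section{Analysis :}

Let $v_1,\dots,v_n$ be unit vectors spanning a real space of dimension $d$, and let $G_{ij}=v_i\cdot v_j$. For positive weights $p$ put
\begin{equation}
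\rho(p)=\sum_i p_i\,v_iv_i^{T},\qquad P=\diag(p),\qquad A=P^{1/2}GP^{1/2}.
\end{equation}
If $V$ has columns $\sqrt{p_i}\,v_i$, then $\rho=VV^T$ and $A=V^TV$. So the eigenvalues $\lambda_1\ge\dots\ge\lambda_d>0$ of $\rho$ are the nonzero eigenvalues of $A$. Fix $1\le k<d$ and define
\begin{equation}
g_k(p)=\frac{\lambda_k-\lambda_{k+1}}{\lambda_k+\lambda_{k+1}},\qquad \gamma_k=\inf_p g_k(p).
\end{equation}
Scaling $p$ does not change $g_k$, so we need not normalize the trace.

Let $\Gamma_k$ be the following graph. Its vertices are the $k$-element sets $S$ for which the $v_i$, $i\in S$, are linearly independent. Two vertices are joined when they share $k-1$ elements. Let $\Psi_S$ be the normalized Slater determinant $\bigwedge_{i\in S}v_i$, with its factors in increasing order, and put
\begin{equation}
w_{ST}=\langle\Psi_S|\Psi_T\rangle=\frac{\det G[S,T]}{\sqrt{\det G[S]\,\det G[T]}},\qquad
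c_k=\min_{\text{edges }ST}|w_{ST}| .
\end{equation}
Here $G[S,T]$ is the submatrix with rows $S$ and columns $T$, and $G[S]=G[S,S]$.

On an edge, write $S=K\cup\{i\}$ and $T=K\cup\{j\}$. Let $H$ be the Gram matrix of the components of $v_i,v_j$ orthogonal to the states in $K$. If the factors of $\Psi_S$ and $\Psi_T$ are reordered so that $K$ comes first, their overlap is
\begin{equation}
H_{ij}\big/\sqrt{H_{ii}H_{jj}} .
\label{partial}
\end{equation}
Reordering can only change the sign of a $\Psi_S$. This affects neither $c_k$ nor the product of the $w_{ST}$ around a cycle.

Call $\Gamma_k$ \emph{balanced} if no cycle has a negative product. Choosing signs along a spanning forest of the nonzero edges shows that this is equivalent to the existence of $\varepsilon_S=\pm1$ with
\begin{equation}
\varepsilon_S\,\varepsilon_T\,w_{ST}\ge0\quad\text{on every edge.}
\label{signs}
\end{equation}
Call the family \emph{reducible} if it splits into two nonempty, mutually orthogonal subfamilies.

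\step{Theorem 1.} \emph{We have $\lambda_k>\lambda_{k+1}$ for all positive weights if and only if the family is irreducible and $\Gamma_k$ is balanced.}

\step{Theorem 2.} \emph{If $\Gamma_k$ is balanced, then $\gamma_k=c_k$. That is,
\begin{equation}
\frac{\lambda_{k+1}}{\lambda_k}\le\frac{1-c_k}{1+c_k}
\end{equation}
for all positive weights, and the constant is best possible. If $\Gamma_k$ is not balanced, then $\gamma_k=0$.}

\medskip
Steps 1--7 prove Theorem 1. They show that balance means that the leading $k$-dimensional eigenspace can be oriented continuously, while in an irreducible family a degeneracy forces a reversal of orientation. Steps 8--10 prove Theorem 2.

\step{Step 1. Reducible families.}
Suppose the family splits orthogonally into parts of ranks $d_1$ and $d_2$. Since $2\le k+1\le d_1+d_2$, we can write $k+1=k_1+k_2$ with $1\le k_\nu\le d_\nu$. Scale the weights in part $\nu$ so that its $k_\nu$th eigenvalue is $1$. Then at most $k-1$ eigenvalues of $\rho$ exceed $1$, and at least $k+1$ are at least $1$. Hence $\lambda_k=\lambda_{k+1}$.

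A reducible family also has an edge with $w_{ST}=0$. To see this, take $k_\nu$ independent states from part $\nu$, let $i$ and $j$ be one from each part, let $K$ be the rest, and use (\ref{partial}).

\step{Step 2. The cube of weights.}
To admit zero and infinite weights, put $s_i=p_i/(1+p_i)$ and $D=\diag(s)$. On the closed cube $[0,1]^n$ define
\begin{equation}
M(s)=I-D-D^{1/2}GD^{1/2}.
\end{equation}
In the open cube, with $x_i=1/p_i$ and $X=\diag(x)$, we have
\begin{equation}
M=(I-D)^{1/2}(I-A)(I-D)^{1/2}=D^{1/2}(X-G)D^{1/2}.
\label{cong}
\end{equation}

Let $R$ be the set of $s\in[0,1]^n$ at which $M$ is nonsingular and has exactly $k$ negative eigenvalues. It is relatively open. By (\ref{cong}), its part in the open cube is
\begin{equation}
R^\circ=\{\lambda_k>1>\lambda_{k+1}\}.
\end{equation}

For $s\in R$, let $E(s)\subset\mathbb R^n$ be the negative spectral subspace of $M(s)$. Any $k$-dimensional subspace on which $M(s)$ is negative definite projects isomorphically onto $E(s)$. We may therefore use any continuous family of such subspaces to follow the orientation of $E$.

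At the corner where $s=1$ on a set $S$ and $s=0$ elsewhere, $M=(-G[S])\oplus I$. So the corners in $R$ are exactly the vertices of $\Gamma_k$. At such a corner $E$ is spanned by the coordinate vectors $e_i$, $i\in S$. We denote its orientation in increasing order by $e_S$.

The determinant
\begin{equation}
f(s)=\det M(s)=\det(I-D-DG)
\end{equation}
is affine in each $s_i$. It has at most one zero on a coordinate line through a point of $R$, and the inertia of $M$ can change only there. This gives:

\smallskip
\noindent(a) \emph{From any point of $R$, any chosen coordinate can be moved within $R$ to at least one of the values $0$ and $1$.}

\step{Step 3. Two-dimensional faces.}
Consider a face $F$ that meets $R$, with $s=1$ on $K$, with $s_i,s_j$ free, and with $s=0$ elsewhere. The states in $K$ are independent, since a linear relation among them would be a null vector of $M$ throughout $F$. Define $H$ as before. The Schur complement of the block $-G[K]$ in the coordinates $i,j$ is
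\begin{equation}
M'=\begin{pmatrix}1-s_i-s_iH_{ii}&-\sqrt{s_is_j}\,H_{ij}\\[2pt] -\sqrt{s_is_j}\,H_{ij}&1-s_j-s_jH_{jj}\end{pmatrix}.
\end{equation}
On $R\cap F$ it is nonsingular, and its negative subspace $E'$ has dimension $k-|K|$. Completing the square shows that $M$ is negative definite on $\mathbb R^K\oplus E'$. There are three cases.

If $|K|$ is $k$ or $k-2$, this subspace is constant and $R\cap F$ contains only one corner.

If $|K|=k-1$ and $H_{ij}=0$, then $E'$ is $\mathbb Re_i$ or $\mathbb Re_j$. These alternatives divide $R\cap F$ into two disjoint relatively open sets, each containing at most one corner.

If $|K|=k-1$ and $H_{ij}\ne0$, put $\sigma=\sgn H_{ij}$. The line $E'$ belongs to the lower eigenvalue of $M'$, so it contains a unique unit vector $\alpha e_i+\sigma\beta e_j$ with $\alpha,\beta\ge0$. This vector is continuous on $R\cap F$. It equals $e_i$ at $S=K\cup\{i\}$ and $\sigma e_j$ at $T=K\cup\{j\}$. By (\ref{partial}), the resulting orientation carries $e_S$ to $(\sgn w_{ST})\,e_T$. Moreover, the curve $p_i=t/H_{ii}$, $p_j=1/(tH_{jj})$, $0<t<\infty$, joins these two corners within $R$, because on it
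\begin{equation}
\det M'=-(1-s_i)(1-s_j)\left[\frac{(1-t)^2}{t}+w_{ST}^2\right]<0 .
\end{equation}

We have proved:

\smallskip
\noindent(b) \emph{For each edge with $w_{ST}\neq0$, some path in $R$ carries $e_S$ to $(\sgn w_{ST})\,e_T$.}

\smallskip
\noindent(c) \emph{If (\ref{signs}) holds and $F$ is a two-dimensional face, then $E$ has a continuous orientation on $R\cap F$ that equals $\varepsilon_Se_S$ at each corner $S$ in $R\cap F$.}

\step{Step 4. Sliding a segment into a two-dimensional face.}
Fix a coordinate $m$. Call a segment $0\le s_m\le1$, with the other coordinates fixed, \emph{full} if it lies in $R$. We claim:

\smallskip
\noindent(d) \emph{A full segment can be moved continuously, through full segments, until at most one of its other coordinates lies in $(0,1)$. Coordinates already equal to $0$ or $1$ are not moved.}
\smallskip

Let $f_0$ and $f_1$ be the values of $(-1)^kf$ at $s_m=0$ and $s_m=1$. They are positive for a full segment. Since $f$ is affine in $s_m$, a moving segment stays full as long as they stay positive.

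Suppose two other coordinates $s_i,s_j$ lie in $(0,1)$, and freeze the rest. It is enough to bring one of the two to $0$ or $1$, for we can then repeat. Consider
\begin{equation}
\Delta=f_1\frac{\partial f_0}{\partial s_i}-f_0\frac{\partial f_1}{\partial s_i}=f^{10}f^{01}-f^{00}f^{11},
\end{equation}
where the superscripts give the values of $(s_i,s_m)$. It does not depend on $s_i$.

Write $\det(X-G)=b_{11}x_ix_m+b_{10}x_i+b_{01}x_m+b_{00}$. Let $C_{im}$ be the minor of $X-G$ with row $i$ and column $m$ deleted. It does not contain $x_i$ or $x_m$, and it is affine in every other $x_l$. The Desnanot--Jacobi determinant identity and the symmetry of $G$ give
\begin{equation}
b_{10}b_{01}-b_{11}b_{00}=C_{im}C_{mi}=C_{im}^2 .
\end{equation}
Now $f=\det(X-G)\prod_l s_l$ and $x_l=(1-s_l)/s_l$. Hence
\begin{equation}
\Delta=\Big(C_{im}\prod_{l\ne i,m}s_l\Big)^2 .
\end{equation}
The expression in parentheses is a polynomial, affine in each $s_l$, so this identity extends to the closed cube. Thus $\Delta$ is the square of an affine function of $s_j$.

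If $\Delta=0$ at the starting point, then $f_1$ is a positive multiple of $f_0$ as a function of $s_i$. We move $s_i$ to $0$ or $1$ in a direction in which $f_0$ stays positive.

Otherwise $\Delta$ has at most one zero. It is then nonzero on a closed interval $J$ joining the starting value of $s_j$ to $0$ or to $1$. On $[0,1]\times J$ the functions $f_0,f_1$ have no common zero. With $\tau>0$ the starting value of $f_1/f_0$, the set
\begin{equation}
Z=\{(s_i,s_j)\in[0,1]\times J:\ f_1=\tau f_0,\ f_0>0\}
\end{equation}
is therefore compact. On $Z$ we have $\partial(f_1-\tau f_0)/\partial s_i=-\Delta/f_0\ne0$. By the implicit function theorem and compactness, we can follow $Z$ as a graph over $s_j$ until $s_i$ or $s_j$ reaches $0$ or $1$. Both $f_0$ and $f_1$ stay positive. This proves (d).

\step{Step 5. $E$ has a continuous orientation on $R$ if and only if $\Gamma_k$ is balanced.}
A continuous orientation equals $\varepsilon_Se_S$ at each corner, for some sign $\varepsilon_S$. By (b), these signs satisfy (\ref{signs}).

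Conversely, fix signs satisfying (\ref{signs}). For a face $F$, call an orientation of $E$ on $R\cap F$ \emph{admissible} if it is continuous and equals $\varepsilon_Se_S$ at the corners. By (a), every point of $R\cap F$ is joined to a corner within $R\cap F$. So there is at most one admissible orientation on each face.

We prove existence by induction on $\dim F$, starting from (c). Let $\dim F\ge3$, let $s_m$ be free on $F$, and let $F_0,F_1$ be the facets $s_m=0,1$. Let $U_\nu$ be the set of points of $R\cap F$ whose segment in direction $m$ to $F_\nu$ lies in $R$. The sets $U_0,U_1$ are relatively open, and by (a) they cover $R\cap F$. Orient $E$ on $U_\nu$ by transporting the admissible orientation of $F_\nu$ along these segments.

The intersection $U_0\cap U_1$ is the union of the full segments in $F$. The relative sign of the two orientations is locally constant on it. By (d), it suffices to evaluate that sign on a full segment lying in a two-dimensional face of $F$. On such a segment, uniqueness shows that both orientations equal the admissible orientation of that face. So they agree everywhere and together give an admissible orientation on $F$. The last step of the induction is the whole cube.

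\step{Step 6. An open gap implies balance.}
Suppose $\lambda_k>\lambda_{k+1}$ for all positive weights. Then $R^\circ$ consists of the weights $t\hat p$, with $\hat p$ in the open probability simplex and
\begin{equation}
1/\lambda_k(\hat p)<t<1/\lambda_{k+1}(\hat p).
\end{equation}
It is homeomorphic to a simplex times an interval, so $E$ can be oriented on it.

Each point of $R$ has a convex relative neighborhood in $R$, and the part of this neighborhood in the open cube is nonempty and connected. The orientation therefore extends to $R$. By Step 5, $\Gamma_k$ is balanced. By Step 1, the family is irreducible.

\step{Step 7. A degeneracy of an irreducible family destroys balance.}
Suppose the family is irreducible and $\lambda_k=\lambda_{k+1}=1$ for some positive weights. Let $N=X-G$ have $q$ negative eigenvalues and nullity $r$. By (\ref{cong}),
\begin{equation}
q\le k-1,\qquad q+r\ge k+1 .
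\label{inertia}
\end{equation}

We first reduce to $r=2$. If $r\ge3$, choose $e_i$ not orthogonal to $\ker N$ and change $x_i$ by a small $\delta$. Exactly one zero eigenvalue moves, and it takes the sign of $\delta$. Take $\delta<0$ if $q<k-1$, and $\delta>0$ if $q=k-1$. Then (\ref{inertia}) still holds. Repeating, we reach $r=2$ and $q=k-1$.

Choose $i,j$ so that $\ker N$ projects isomorphically onto these two coordinates, and let $L$ be the set of the others. Since $\mathbb R^n=\mathbb R^L\oplus\ker N$, the block $N[L]$ is nonsingular with $k-1$ negative eigenvalues. This persists when $y=(x_l)_{l\in L}$ varies in a small ball about its present value $y_0$. The Schur complement of $N[L]$ has the form
\begin{equation}
N'=\begin{pmatrix}x_i-\alpha(y)&h(y)\\ h(y)&x_j-\beta(y)\end{pmatrix},\qquad h=\pm\frac{C_{ij}(y)}{\det N[L]} .
\end{equation}
It vanishes at the present point. So $h(y_0)=0$, and $\alpha,\beta>0$ if the ball is small.

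The polynomial $C_{ij}$ is not identically zero. By irreducibility there is a chain $i=l_0,l_1,\dots,l_b=j$ in which consecutive states are non-orthogonal. Take a shortest one, so that $G$ is tridiagonal on it. In $C_{ij}$, the product of all the $x_l$ off the chain then has coefficient $\pm G_{l_0l_1}\cdots G_{l_{b-1}l_b}\neq0$.

A nonzero polynomial that is affine in each variable cannot vanish at all corners of a box, and its mean over the corners is its value at the center. So $h$ takes both signs arbitrarily near $y_0$. Choose a segment $y(t)$, $-1\le t\le1$, in the ball, with $h(y(-1))<0<h(y(1))$. Set $x_i=\alpha+z$ and $x_j=\beta-z$, where $|z|\le\delta$ and $\delta>0$ is small. Then
\begin{equation}
N'=\begin{pmatrix}z&h\\ h&-z\end{pmatrix}.
\end{equation}

On the boundary of the rectangle of $(z,t)$, the vector $(z,h)$ is nonzero and winds once around the origin. There $N'$ has one eigenvalue of each sign, so this loop lies in $R^\circ$. The negative eigenvector of $N'$ turns through half the angle of $(z,h)$, and so it returns reversed.

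The negative subspace of $N[L]$ and the congruence of $N$ to $N[L]\oplus N'$ depend on $t$ alone, so they contribute no reversal. Hence the loop reverses the orientation of $E$. By Step 5, $\Gamma_k$ is not balanced. Together with Step 6, this proves Theorem 1. \hfill$\Box$

\step{Step 8. Limits of weights, and $\gamma_k\le c_k$.}
Let a sequence of positive weights tend to $p\in[0,\infty]^n$. Let $Y$ be the span of the $v_i$ with $p_i=\infty$, let $q=\dim Y$, and let $v_i'$ be the component of $v_i$ orthogonal to $Y$. On $Y^\perp$ put $\rho'=\sum_{p_i<\infty}p_iv_i'v_i'^T$.

Write $I+\rho$ in blocks with respect to $Y\oplus Y^\perp$. The inverse of the first diagonal block tends to zero, the off-diagonal blocks stay bounded, and the second diagonal block tends to $I+\rho'$. Block inversion gives
\begin{equation}
(I+\rho)^{-1}\to0\oplus(I+\rho')^{-1}.
\label{limit}
\end{equation}
Thus $\lambda_1,\dots,\lambda_q\to\infty$ and $\lambda_{q+l}\to\lambda_l(\rho')$.

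For an edge $S=K\cup\{i\}$, $T=K\cup\{j\}$, take the limiting weights
\begin{equation}
p_l=\infty\ \ (l\in K),\qquad p_i=1/H_{ii},\qquad p_j=1/H_{jj},\qquad p_l=0\ \ \text{otherwise}.
\label{extremal}
\end{equation}
Then $\lambda_k$ and $\lambda_{k+1}$ tend to $1\pm|w_{ST}|$. Hence $\gamma_k\le c_k$.

If $\Gamma_k$ is not balanced, Theorem 1 gives $\gamma_k=0$. It remains to suppose that $\Gamma_k$ is balanced and $\gamma_k<c_k$, and to reach a contradiction.

\step{Step 9. Reduction to an attained minimum.}
Take weights with $g_k\to\gamma_k$, scaled so that $\lambda_k=1$. Then $\lambda_{k+1}\to(1-\gamma_k)/(1+\gamma_k)>0$. Pass to a subsequence that converges in $[0,\infty]^n$. In the notation of Step 8, $q\le k-1$.

Consider the family of the nonzero $v_i'$ with $0<p_i<\infty$, normalized to unit length, and put $k'=k-q$. Since $\lambda_{k'+1}(\rho')>0$, this family has rank greater than $k'$. By (\ref{limit}), its relative gap $g_{k'}$ is at least $\gamma_k$ for all positive weights, and it equals $\gamma_k$ for the mixture $\rho'$.

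Choose a basis $K$ of $Y$ among the states of infinite weight. The map $S\mapsto K\cup S$ embeds the graph $\Gamma_{k'}$ of the new family in $\Gamma_k$. It preserves the overlaps up to reordering of factors. The new graph is therefore balanced, and all its edges have $|w|\ge c_k>0$. By Step 1 the new family is irreducible. By Theorem 1, $\gamma_k>0$.

In the next step $v_i$, $V$ and $A$ refer to the new family at its minimizing weights. We write $\lambda>\mu>0$ for the eigenvalues numbered $k'$ and $k'+1$.

\step{Step 10. A minimum involves only two distinct states.}
For a real diagonal matrix $\Theta$, vary the weights by
\begin{equation}
A(t)=e^{t\Theta/2}A\,e^{t\Theta/2}.
\end{equation}
By Rellich's theorem \cite{Kato}, the eigenvalues form analytic branches. The derivatives at $t=0$ of the branches leaving one eigenvalue are the eigenvalues of $\dot A=(\Theta A+A\Theta)/2$ compressed to its eigenspace. For a nonzero eigenvalue, their logarithmic derivatives are thus the eigenvalues of the compression of $\Theta$.

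Take any branch $\lambda(t)$ leaving $\lambda$ and any branch $\mu(t)$ leaving $\mu$. For small $t$, the first is among the $k'$ largest eigenvalues and the second is not. Minimality therefore gives
\begin{equation}
\lambda(t)/\mu(t)\ge\lambda/\mu .
\label{min}
\end{equation}
So all eigenvalues of the compressions of $\Theta$ to the two eigenspaces coincide.

Apply this to $\Theta=e_ie_i^T$, with $e_i$ not orthogonal to the eigenspace of $\lambda$. Both compressions have rank at most one, and their common eigenvalue is positive. Hence $\lambda$ and $\mu$ are simple. Let $u$ and $\tilde u$ be their unit eigenvectors. The same condition, for every $i$, now reads $u_i^2=\tilde u_i^2$. The unit vectors
\begin{equation}
y=(u+\tilde u)/\sqrt2,\qquad z=(u-\tilde u)/\sqrt2
\end{equation}
therefore have disjoint supports $J_y$ and $J_z$. They satisfy
\begin{equation}
Ay=\tfrac{\lambda+\mu}2\,y+\tfrac{\lambda-\mu}2\,z,\qquad
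Az=\tfrac{\lambda-\mu}2\,y+\tfrac{\lambda+\mu}2\,z .
\label{yz}
\end{equation}

We turn to second order. Let $u_l$ be an orthonormal eigenbasis of $A$ with eigenvalues $\nu_l\ge0$. We have $\ddot A=(\Theta^2A+2\Theta A\Theta+A\Theta^2)/4$ and the usual formula
\begin{equation}
\ddot\lambda=u\cdot\ddot Au+2\sum_{\nu_l\ne\lambda}\frac{(u_l\cdot\dot Au)^2}{\lambda-\nu_l}.
\end{equation}
Substituting, and using $\dot\lambda=\lambda\,u\cdot\Theta u$, gives
\begin{equation}
\frac{d^2}{dt^2}\log\lambda(t)\Big|_{t=0}=\sum_{\nu_l\ne\lambda}\frac{\lambda+\nu_l}{\lambda-\nu_l}\,(u_l\cdot\Theta u)^2 .
\end{equation}
The same formula holds for $\mu$ and $\tilde u$.

Let $\xi$ be any vector supported in $J_y$ and orthogonal to $y$. On $J_y$ we have $u_i=\tilde u_i\neq0$, so some $\Theta$ supported in $J_y$ has $\Theta u=\Theta\tilde u=\xi$. Also, $\xi$ is orthogonal to both $u$ and $\tilde u$. Subtracting the two formulas gives
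\begin{equation}
\frac{d^2}{dt^2}\log\frac{\lambda(t)}{\mu(t)}\Big|_{t=0}
=-2(\lambda-\mu)\sum_{\nu_l\ne\lambda,\mu}\frac{\nu_l\,(u_l\cdot\xi)^2}{(\lambda-\nu_l)(\mu-\nu_l)} .
\end{equation}
No eigenvalue lies between $\mu$ and $\lambda$, so every denominator is positive. By (\ref{min}) the left side is nonnegative. Hence every term vanishes, so $A\xi=0$ and $V\xi=0$.

Taking $\xi=e_i-y_iy$ shows that every $v_i$ with $i\in J_y$ is parallel to $Vy$. Replacing $\tilde u$ by $-\tilde u$ shows that every $v_j$ with $j\in J_z$ is parallel to $Vz$. For any other index $l$, (\ref{yz}) gives $(Ay)_l=(Az)_l=0$, so $v_l$ is orthogonal to $Vy$ and $Vz$. Irreducibility excludes such indices.

The family thus has rank two, and $k'=1$. For $i\in J_y$ and $j\in J_z$, the edge joining $\{i\}$ to $\{j\}$ has
\begin{equation}
|w|=\frac{y\cdot Az}{\sqrt{(y\cdot Ay)(z\cdot Az)}}=\frac{\lambda-\mu}{\lambda+\mu}=\gamma_k<c_k .
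\end{equation}
This contradicts Step 9 and proves Theorem 2. \hfill$\Box$

\medskip
We can now measure the instability that concerned Albrecht. Let $\Pi_k(p)$ project onto the leading $k$-dimensional eigenspace of $\rho(p)$. Measure a change of weights by
\begin{equation}
\delta(p,\tilde p)=\max_i\log(\tilde p_i/p_i)-\min_i\log(\tilde p_i/p_i).
\end{equation}

\step{Corollary.} \emph{If $\Gamma_k$ is balanced and $c_k>0$, then in operator norm
\begin{equation}
\|\Pi_k(p)-\Pi_k(\tilde p)\|\le\frac{\sqrt{1-c_k^2}}{4c_k}\;\delta(p,\tilde p).
\end{equation}
For every such family, the constant is best possible.}

\medskip
To prove this, scale $\tilde p$ so that $\tilde p=e^{\Theta}p$ with $\|\Theta\|=\delta/2$, and follow the weights $e^{t\Theta}p$, $0\le t\le1$. At each point $\dot\rho=V\Theta V^T$. Let $u_a$ be the eigenvector of $A$ that corresponds, under $V$, to the $a$th eigenvector of $\rho$. In the eigenbasis of $\rho$, the matrix $\dot\Pi_k$ consists of one off-diagonal block and its transpose. The entries of that block, for $a\le k<b$, are
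\begin{equation}
\frac{\sqrt{\lambda_a\lambda_b}}{\lambda_a-\lambda_b}\;u_a\cdot\Theta u_b
=\sum_{m\ge0}\lambda_a^{-m-1/2}\,(u_a\cdot\Theta u_b)\,\lambda_b^{m+1/2}.
\end{equation}
With $r=\lambda_{k+1}/\lambda_k$, the $m$th term is a matrix of norm at most $\|\Theta\|r^{m+1/2}$. By Theorem 2,
\begin{equation}
\|\dot\Pi_k\|\le\|\Theta\|\,\frac{\sqrt r}{1-r}\le\frac\delta2\,\frac{\sqrt{1-c_k^2}}{2c_k}.
\label{speed}
\end{equation}
Integrating gives the inequality.

For two states of equal weight and $\Theta=\diag(1,-1)$, (\ref{speed}) is an equality. In general, take an edge with $|w_{ST}|=c_k$, approach the weights (\ref{extremal}), and multiply $p_i,p_j$ by $e^{\pm t}$. By (\ref{limit}), $\Pi_k$ tends to the fixed projector onto $Y$ plus the leading projector of a two-state mixture with overlap $c_k$. Letting $t\to0$ shows that no smaller constant is possible. \hfill$\Box$

\step{Comparison with Hopf's inequality.}
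For a positive matrix $W$, Hopf's inequality bounds the ratio of any other eigenvalue to the Perron eigenvalue, in modulus, by $(1-\sqrt\phi)/(1+\sqrt\phi)$. Here $\phi$ is the least cross ratio $W_{ab}W_{a'b'}/(W_{ab'}W_{a'b})$. Suppose all $k\times k$ minors of $G$ are positive, and apply this to the matrix of $k\times k$ minors of $A$. The result is
\begin{equation}
g_k\ge\min_{\text{all }S,T}w_{ST}.
\label{hopf}
\end{equation}
Theorem 2 replaces all pairs by edges.

Take the wave functions $\sqrt{a_i}\,e^{-a_i|x|}$ with $0<a_1<\dots<a_n$. Their overlaps are $G_{ij}=2\sqrt{a_ia_j}/(a_i+a_j)$. Put $\pi(S,T)=\prod_{i\in S,\,j\in T}(a_i+a_j)$. Cauchy's determinant formula gives
\begin{equation}
w_{ST}=\sqrt{\pi(S,S)\,\pi(T,T)}\big/\pi(S,T).
\end{equation}
On the edge that exchanges $i$ and $j$, this reduces to $G_{ij}$. Hence $\gamma_k=c$ for every $k$, where $c=G_{1n}$. If $k$ of the $a_i$ cluster at each end of the range, the bound (\ref{hopf}) is in the limit at most $c^{k^2}$. For these special matrices the inequality $g_k\ge c$ also follows from the displacement bound of Beckermann and Townsend \cite{BT}, which provides an independent check.

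\step{An open gap missed by the earlier criteria.}
Take five states with
\begin{equation}
G_{ij}=a_{|i-j|}/15,\qquad (a_0,a_1,a_2,a_3,a_4)=(15,10,5,3,-1).
\end{equation}
This matrix is positive definite. Under reversal of the indices, the odd part of $15G$ is $\left(\begin{smallmatrix}16&7\\7&10\end{smallmatrix}\right)$. The even part, after the middle coordinate is eliminated, is $\frac13\left(\begin{smallmatrix}32&19\\19&20\end{smallmatrix}\right)$.

Since $G_{12}G_{25}G_{51}<0$, no reordering or change of signs makes $G$ satisfy Kotelyanskii's condition. The $2\times2$ minors of $15G$ between the pairs $\{1,2\},\{1,3\},\{3,4\}$, taken cyclically, are $100$, $5$ and $-5$. So no change of signs makes all $2\times2$ minors nonnegative, and neither Perron's theorem nor Hopf's applies to them.

However, $\{1,2\}$ and $\{3,4\}$ are not joined in $\Gamma_2$. The minors on the edges are $a_ra_s-15a_{r+s}$ and $15a_s-a_ra_{r+s}$, with $r,s\ge1$ and $r+s\le4$. The smallest is $a_1a_2-15a_3=5$, and the rest are at least $25$. The principal $2\times2$ minors are at most $225$. Thus $\Gamma_2$ is balanced, and
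\begin{equation}
\gamma_2=\frac{5}{\sqrt{125\cdot200}}=10^{-3/2}.
\end{equation}
Some mixture of these states has $\lambda_1=\lambda_2$, by Theorem 1, but none has $\lambda_2=\lambda_3$.

\step{Complex states.}
Three spin-$\frac12$ states polarized along the $x$, $y$ and $z$ axes have overlaps of modulus $1/\sqrt2$. For their normalized mixtures $g_1$ is the length of the Bloch vector, so $\gamma_1=1/\sqrt3$. This is neither $0$ nor $c_1$. Theorem 2 therefore needs its hypothesis of real overlaps.

It still gives an estimate. Let $G$ be the Gram matrix of linearly independent complex states. Put $G_0={\rm Re}\,G$ and $\eta=\|G_0^{-1/2}({\rm Im}\,G)G_0^{-1/2}\|$. Both $G$ and its complex conjugate are positive definite, so $\eta<1$. Since $(1-\eta)G_0\le G\le(1+\eta)G_0$, the same inequalities hold between corresponding eigenvalues for every choice of weights. As $\artanh g_k=\frac12\log(\lambda_k/\lambda_{k+1})$, we obtain
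\begin{equation}
|\artanh\gamma_k(G)-\artanh\gamma_k(G_0)|\le\artanh\eta ,
\end{equation}
where $\gamma_k(G_0)$ is given by Theorem 2.

\section{Conclusion :}

Every mixture of a real family with positive weights has a unique orthogonal ensemble exactly when the family is irreducible and $\Gamma_1,\dots,\Gamma_{d-1}$ are balanced. When $\Gamma_k$ is balanced, the worst case for the $k$th gap is a two-state mixture: $k-1$ states are given overwhelming weight, and two others are weighted equally in the space orthogonal to them. The overlap of those two fixes both the least relative gap and the greatest sensitivity of the eigenspace to the weights.

\section{Suggestions for further reading :}

The instability of nearly degenerate eigenensembles is discussed by Albrecht \cite{Albrecht} and by Bacciagaluppi, Donald and Vermaas \cite{BDV}. Page \cite{Page} explains why the eigenstates of a decohered density matrix need not resemble pointer states. Our results concern the uniqueness and stability of the eigenensemble, and make no claim that it looks classical.

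For the matrix theory, the book of Gantmacher and Krein \cite{GK} treats total positivity, and Kushel \cite{Kushel2} gives a modern account of Kotelyanskii's matrices. Ning, Georgiou, Tannenbaum and Boyd \cite{Ning} give full proofs of the theorems of Reiers{\o}l and Shapiro, which essentially contain the end cases of Theorem 1. They also give a sufficient condition for complex matrices. Sign patterns of almost principal minors are studied in their own right, as oriented gaussoids, in \cite{Gaussoids}.

\section{Acknowledgements :}

The question and its two-state case are Sheldon's \cite{Sheldon}. Detecting a degeneracy by the sign change of a real eigenvector around a loop is the test of Longuet-Higgins \cite{LH}. Balance of signed graphs is due to Harary \cite{Harary}. The quantity $\Delta$ in Step 4 is a Rayleigh difference, familiar from the theory of stable polynomials \cite{Branden}. The equality of squared eigenfunctions in Step 10 is a standard first-order condition for extremal gaps; see \cite{AHS}. Bounds on eigenspaces in terms of a relative gap, like the first inequality in (\ref{speed}), belong to relative perturbation theory \cite{Li}.

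\end{document}
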